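\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\tp}{\widetilde{p}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the logarithmic correction to resistance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of J\'arai and Mata L\'opez: for the
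incipient infinite oriented branching random walk in $\Z^6\times\Z_+$, the
expected resistance from the root to level $n$ is $O(n\log^{-\xi}n)$, with a
universal $\xi>0$. The proof consists of one second moment estimate and a
recursion for one sequence of numbers.\\
\emph{Key-words:} effective resistance; branching random walk; critical dimension\\
\emph{MSC 2020:} 60K50 (Primary) 60J80, 31C20 (Secondary)
\end{abstract}

\section{Introduction}

Start a critical branching random walk from one particle at the origin $o$ of
$\Z^d$, and condition it never to die out. For each birth, draw a unit resistor
from the space-time position of the parent to that of the child. The resulting
network, which may have parallel edges, is the \emph{trace}. We write $R(n)$ for
the mean of its effective resistance from $(o,0)$ to level $n$.

For $d>6$ the growth of $R(n)$ is linear, by Barlow, J\'arai, Kumagai and Slade
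\cite[Example 1.8(iii)]{BJKS08}. For $d\le5$, J\'arai and Nachmias \cite{JN14}
proved that $R(n)=O(n^{1-\alpha})$ with a universal $\alpha>0$. The remaining
dimension was treated by J\'arai and Mata L\'opez \cite[Theorem 1.1]{JM20}, and
the purpose of this paper is to give a simpler proof of their result.

\begin{theorem}\label{thm:expected}
Let $d=6$. Suppose that the progeny distribution has mean one, positive variance
and a finite third moment, and that the step distribution is symmetric,
non-degenerate and has finite variance. Then
\[
R(n)=O\big(n\log^{-\xi}n\big),
\]
where $\xi>0$ depends on neither distribution.
\end{theorem}

In \cite{JM20} the steps are assumed to have exponential tails, which we will
not need. Theorem \ref{thm:pinned} below recovers the other main result of
\cite{JM20}, a bound conditional on the endpoint of the backbone. A change of
one line in the proof also gives the theorem of \cite{JN14}; see Remark
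\ref{rem:low}.

Resistance bounds are of interest because, together with volume bounds, they
control exit times and the heat kernel of the random walk on a graph
\cite{BJKS08,KM08}. On a critical tree conditioned to survive, resistance grows
linearly and the walk has the Alexander--Orbach exponents \cite{K86,BJKS08}. The
results above show that the resistance of the trace behaves in this way only
when $d>6$.

The mechanism we use comes from \cite{JN14}: two side trees that intersect form
a bypass around a piece of the backbone, and the parallel law then gives a gain
at each scale. That a gain of order $1/\log n$ at scale $n$ is available in
$d=6$ is due to \cite{JM20}. Both papers run an induction on the resistance
conditioned on the endpoint of the backbone. They define a good event by a list
of conditions, and bound the resistance given this event and given each way in
which it can fail. In \cite{JM20} this also requires an FKG inequality for
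conditioned trees, and a conditional second moment argument producing order
$\log n$ intersections at once. Three changes allow us to omit these steps.
\begin{itemize}
\item We bound the resistance, for every configuration, by a sum of independent
terms minus a non-negative gain. Nothing has to be estimated on the event that
there is no bypass.
\item We discard the intersections that give a bypass of high resistance
\emph{before} applying the second moment method. This takes only Markov's
inequality, and afterwards a single intersection is enough.
\item We measure resistance in $L^2$. A resistance that fluctuates strongly gains
a constant factor when independent copies are added. Otherwise it is large with
fair probability, even when the displacement is required to be typical. So the
induction need not keep track of positions.
\end{itemize}

Related ideas have been used for other models. Shiraishi \cite{Sh12} and
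Shiraishi and Watanabe \cite{SW26} find the logarithmic correction for the trace
of simple random walk in $\Z^4$ by estimating the defect in subadditivity, as in
our first point. B\"aumler and Hutchcroft \cite{BH26} prove sublinear growth of
distances and resistances for self-similar quotients of the line, and work with
a maximum over initial segments, as we do in \eqref{e:Gamma}. Truncating before
taking a second moment is a standard device. We use no result from these papers
or from \cite{JN14,JM20}. Our only inputs are the basic laws of electrical
networks and the local limit theorem.

\subsection{Assumptions}

The progeny distribution $p$ satisfies
\[
\sum_k kp(k)=1,\qquad \sum_k k(k-1)p(k)=\sigma^2>0,\qquad
\sum_k k^3p(k)\le C_3<\infty .
\]
The distribution $\tp(k)=(k+1)p(k+1)$, $k\ge0$, then has mean $\sigma^2$, and
$\sum_k k(k-1)\tp(k)\le C_3$. We use the usual construction of the tree $\cT$
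conditioned to survive \cite{K86,LPP95}. It consists of a \emph{backbone}
$V_0,V_1,\dots$ and independent \emph{side trees} $\cT(i)$ rooted at the $V_i$.
In $\cT(i)$ the root reproduces according to $\tp$, and all other vertices
according to $p$. We write $h(U)$ for the height of a vertex $U$ in $\cT$. Note
that $\cT(i)$ has on average $\sigma^2$ vertices at each height above $i$.

The edges of $\cT$ carry independent \emph{steps} with law $\bp^1(o,\cdot)$.
This law is symmetric, has a finite covariance matrix $Q$, and its support
generates $\Z^d$. We write $\bp^k$ for the $k$-step transition probability and
put $\|x\|^2=x\cdot Q^{-1}x/d$, so that $\sum_x\|x\|^2\bp^k(o,x)=k$. If the steps
from $V_0$ to $U$ add up to $x$, we set $\Phi(U)=(x,h(U))$. The trace of a set of
edges of $\cT$ is the multigraph with one edge $\{\Phi(U),\Phi(W)\}$ for each
edge $\{U,W\}$ in the set.

The constants $\xi,\eps,c_0,C_0,c_1$ below are universal. The constants $c,C$,
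the meaning of ``$n$ large'', and the $O(\cdot)$ and $o(\cdot)$ terms may depend
on $\sigma^2$, $C_3$ and $\bp^1$.

\subsection{Electrical resistance}

We use three standard facts \cite[Chapter 2]{LP16}. Effective resistance
satisfies the triangle inequality. It does not increase when edges are added
(monotonicity). Finally, if two edge-disjoint subnetworks have resistances $X$
and $B$ between the same two distinct vertices, then the resistance in their
union is at most
\begin{equation}\label{e:parallel}
\Big(\frac1X+\frac1B\Big)^{-1}=X-\frac{X^2}{X+B}.
\end{equation}
Here $B=\infty$ is allowed.

\subsection{Finite blocks}

Let $W$ be equal to $U$ or a descendant of $U$. The \emph{block} $[U,W]$ is the
tree formed by $U$ and its descendants of height at most $h(W)$, with the steps
on its edges and with $W$ marked. We regard blocks up to isomorphism. The
\emph{length} of the block is $h(W)-h(U)$, and its \emph{displacement} is the sum
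of the steps from $U$ to $W$. Let $r[U,W]$ be the resistance between $\Phi(U)$
and $\Phi(W)$ in the trace of the block. It is a function of the block alone,
and is at most its length. Put $r_t=r[V_0,V_t]$ and
\begin{equation}\label{e:Gamma}
\Gamma(n)=\max\big\{1,\|r_1\|_2,\dots,\|r_n\|_2\big\},
\qquad\text{where } \|r_t\|_2=(\E r_t^2)^{1/2}.
\end{equation}

For $t_0<t_1<\cdots$ the blocks $[V_{t_{k-1}},V_{t_k}]$ are independent, and each
is distributed as the block $[V_0,V_t]$ of the same length. The triangle
inequality and monotonicity give $r_{s+t}\le r_s+r[V_s,V_{s+t}]$, and hence
\begin{equation}\label{e:subadd}
\|r_{s+t}\|_2\le\|r_s\|_2+\|r_t\|_2,\qquad \Gamma(jn)\le j\,\Gamma(n).
\end{equation}
Our main estimate is a small improvement of the last inequality.

\begin{theorem}\label{thm:recursion}
Let $d=6$. There is a universal $\eps\in(0,1)$ such that for $n$ large,
\[
\Gamma(5n)\le\Big(5-\frac{\eps}{\log n}\Big)\Gamma(n).
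\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:expected} assuming Theorem \ref{thm:recursion}]
Put $\xi=\eps/(5\log5)$ and $g_k=5^{-k}\Gamma(5^k)\le1$. For large $k$ we have
$g_{k+1}\le(1-\xi/k)g_k$, so $g_k=O(k^{-\xi})$. Since $\Gamma$ is non-decreasing,
\begin{equation}\label{e:Gamma-bound}
\Gamma(n)\le Cn(\log n)^{-\xi},\qquad n\ge2 .
\end{equation}
As $\Phi(V_n)$ belongs to level $n$, we have $R(n)\le\E r_n\le\Gamma(n)$.
\end{proof}

Blocks inside the side trees are handled by the size-biasing identity of
\cite[Section 2]{LPP95}.

\begin{lemma}\label{lem:size-bias}
Take a Galton--Watson tree with root $Y$, progeny distribution $p$ and
independent steps on its edges. For $t\ge0$ and any function $F\ge0$ of a block,
\[
\E\sum_{U\text{ in generation }t}F([Y,U])=\E\,F([V_0,V_t]).
\]
\end{lemma}

\begin{proof}
Use induction on $t$, the case $t=0$ being trivial. On the left, $Y$ has $k+1$
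children with probability $p(k+1)$, and there are $k+1$ choices of the child
leading to $U$. This gives weight $\tp(k)$ to there being $k$ other children.
These start independent Galton--Watson trees, as in $\cT(0)$. The induction
hypothesis replaces the sum over blocks starting at the chosen child by an
independent copy of $[V_1,V_t]$.
\end{proof}

\subsection{Random walk estimates}

A symmetric walk has period $1$ or $2$. Say that $x$ \emph{has the parity of} $k$
if $\bp^j(o,x)>0$ for some $j\equiv k\pmod 2$. By the local limit theorem
\cite[Section 7, P9]{Sp76}, there is $\kappa=\kappa(\bp^1)>0$ such that
\begin{equation}\label{e:LCLT}
k^{d/2}\,\bp^k(o,x)=\kappa\,e^{-d\|x\|^2/(2k)}+o(1)\qquad\text{as }k\to\infty,
\end{equation}
uniformly over $x$ with the parity of $k$. (For period $2$, apply the cited
theorem to the two-step walk on its sublattice, and add one step when $k$ is
odd.) In particular,
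\begin{equation}\label{e:q}
q_k:=\max_x\bp^k(o,x)\sim\kappa k^{-d/2}.
\end{equation}
By symmetry, a sum of $k$ or more independent steps, taken with any signs, equals
a given point with probability at most $q_k$. In the other direction, put
$c_1=\frac12\,7^{-d/2}e^{-18d}$. If $n$ is large, $\bp^n(o,x)>0$ and
$\|x\|\le6\sqrt n$, then \eqref{e:LCLT} gives
\begin{equation}\label{e:lower}
\bp^\ell(o,x)\ge c_1q_n\qquad\text{for }n\le\ell\le7n,\quad \ell\equiv n\pmod2 .
\end{equation}

\section{Induction Step}

Fix $n$, write $\Gamma=\Gamma(n)$, and consider the first four blocks of length
$n$ along the backbone. We look for a gain across the second one,
$\cB=[V_n,V_{2n}]$. Let $x$ denote its displacement.

\begin{definition}
The \emph{bypass resistance} $B\in(0,\infty]$ is the resistance between
$\Phi(V_n)$ and $\Phi(V_{2n})$ in the trace of those edges of $[V_0,V_{4n}]$ that
are not in $\cB$.
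\end{definition}

The next theorem is proved in Section \ref{sec:bypass}.

\begin{theorem}[Bypasses exist]\label{thm:bypass}
Let $d=6$. There are universal $c_0\in(0,1)$ and $C_0<\infty$ such that for $n$
large, on the event $\|x\|\le6\sqrt n$,
\[
\bP(B\le C_0\Gamma\mid\cB)\ge\frac{c_0}{\log n}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:recursion} assuming Theorem \ref{thm:bypass}]
The variables $X_k=r[V_{(k-1)n},V_{kn}]$, $1\le k\le4$, are independent copies of
$r_n$. Apply the triangle inequality in the trace of $[V_0,V_{4n}]$, at the
points $\Phi(V_{kn})$. Bounding the second term by \eqref{e:parallel} and the
other three by monotonicity, we get
\[
r_{4n}+\Delta\le X_1+X_2+X_3+X_4,\qquad\text{where }\Delta=\frac{X_2^2}{X_2+B}\ge0 .
\]
Squaring and taking expectations yields
\begin{equation}\label{e:square}
\E r_{4n}^2\le4\Gamma^2+12(\E X_2)^2-\E\Delta^2 .
\end{equation}
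If $\E X_2\le\frac34\Gamma$, the right-hand side is at most $11\Gamma^2$.

Suppose instead that $\E X_2>\frac34\Gamma$. By the Cauchy--Schwarz inequality,
\[
\E X_2\le\Gamma/2+\Gamma\,\bP(X_2\ge\Gamma/2)^{1/2},
\]
so $\bP(X_2\ge\Gamma/2)\ge1/16$. By Chebyshev's inequality,
$\bP(\|x\|>6\sqrt n)\le1/36$. Thus the event
$\{X_2\ge\Gamma/2,\ \|x\|\le6\sqrt n\}$, which is determined by $\cB$, has
probability at least $1/30$. By Theorem \ref{thm:bypass}, with probability at
least $c_0/(30\log n)$ we have both $X_2\ge\Gamma/2$ and $B\le C_0\Gamma$. In that
case $\Delta\ge\Gamma/(2+4C_0)$, because $\Delta$ increases with $X_2$ and
decreases with $B$. Therefore
\[
\E\Delta^2\ge\frac{8\eps}{\log n}\,\Gamma^2,\qquad\text{where }
\eps=\frac{c_0}{240\,(2+4C_0)^2}.
\]

In both cases \eqref{e:square} gives $\E r_{4n}^2\le(16-8\eps/\log n)\Gamma^2$, so
$\|r_{4n}\|_2\le(4-\eps/\log n)\Gamma$. By \eqref{e:subadd}, it follows that
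$\|r_t\|_2\le(5-\eps/\log n)\Gamma$ for $4n<t\le5n$. Since also
$\Gamma(4n)\le4\Gamma$, the theorem follows.
\end{proof}

\section{Existence of Bypasses}\label{sec:bypass}

Throughout this section we condition on $\cB$, assume that $\|x\|\le6\sqrt n$,
and write $\bP'$ and $\E'$ for the conditional probability and expectation. The
conditioning does not affect the backbone steps outside $\cB$, nor the side trees
$\cT(i)$, $i\notin[n,2n)$, and their steps.

\subsection{Cheap intersections}

Let $\cU$ be the set of vertices with height in $(3n,4n]$ in the side trees
$\cT(i)$, $0\le i<n$. Define $\cW$ in the same way from the side trees $\cT(j)$,
$2n\le j<3n$. The set of \emph{intersections} is
\[
\cI=\{(U,W)\in\cU\times\cW:\ \Phi(U)=\Phi(W)\}.
\]
A pair $(U,W)\in\cU\times\cW$ has \emph{type} $(i,j,h)$ if $U\in\cT(i)$,
$W\in\cT(j)$ and $h(U)=h(W)=h$. There are $n^3$ types. For such a pair, let $Y$
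be the child of $V_i$ leading to $U$, and $Z$ the child of $V_j$ leading to $W$.
The seven \emph{pieces} of the pair are the four blocks
\[
[V_{i+1},V_n],\qquad[Y,U],\qquad[Z,W],\qquad[V_{2n},V_j]
\]
and the three edges $\{V_i,V_{i+1}\}$, $\{V_i,Y\}$, $\{V_j,Z\}$ with their steps;
see Figure \ref{fig:bypass}. The \emph{cost} of the pair is
\[
D(U,W)=r[V_{i+1},V_n]+r[Y,U]+r[Z,W]+r[V_{2n},V_j]+3 .
\]
All pieces lie in $[V_0,V_{4n}]$, and none contains an edge of $\cB$. When
$\Phi(U)=\Phi(W)$, their traces form a chain from $\Phi(V_n)$ to $\Phi(V_{2n})$.
The triangle inequality and monotonicity therefore give
\begin{equation}\label{e:cost}
B\le D(U,W)\qquad\text{for every }(U,W)\in\cI .
\end{equation}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=2.7cm,y=1cm,font=\small,
   pt/.style={circle,fill,inner sep=1.2pt}]
\foreach \k in {0,1,2,3,4} {\draw[dotted] (\k,-0.7) -- (\k,2.1);}
\node[below] at (0,-0.7) {$0$};
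\node[below] at (1,-0.7) {$n$};
\node[below] at (2,-0.7) {$2n$};
\node[below] at (3,-0.7) {$3n$};
\node[below] at (4,-0.7) {$4n$};
\draw[gray] (0,0) -- (4,0);
\draw[gray,line width=3pt] (1,0) -- (2,0);
\node[above] at (1.5,0.05) {$\cB$};
\draw[thick] (1,0) -- (0.4,0) -- (0.5,0.5)
   .. controls (1.2,2.2) and (2.8,2.2) .. (3.5,1.3);
\draw[thick] (2,0) -- (2.5,0) -- (2.6,0.5) -- (3.5,1.3);
\node[pt,label={below:$V_i$}] at (0.4,0) {};
\node[pt,label={below left:$V_n$}] at (1,0) {};
\node[pt,label={below right:$V_{2n}$}] at (2,0) {};
\node[pt,label={below:$V_j$}] at (2.5,0) {};
\node[pt,label={left:$Y$}] at (0.5,0.5) {};
\node[pt,label={left:$Z$}] at (2.6,0.5) {};
\node[pt,label={above:$U$},label={below:$W$}] at (3.5,1.3) {};
\end{tikzpicture}
\caption{An intersection $(U,W)$ gives a bypass of $\cB$. Height increases to the
right, and only the path to the marked vertex of each block is drawn.}
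\label{fig:bypass}
\end{figure}

Put $M=\sigma^4n^3q_n$ and $C_0=38/c_1$, and define the set of \emph{cheap}
intersections by
\[
\cI_0=\{(U,W)\in\cI:\ D(U,W)\le C_0\Gamma\}.
\]

\begin{lemma}\label{lem:first}
For $n$ large, $\E'|\cI_0|\ge c_1M/2$.
\end{lemma}

\begin{lemma}\label{lem:second}
Let $d=6$. For $n$ large, $\E'|\cI|^2\le20M^2\log n$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:bypass} assuming Lemmas \ref{lem:first} and \ref{lem:second}]
By \eqref{e:cost}, the Cauchy--Schwarz inequality and $\cI_0\subset\cI$,
\[
\bP'(B\le C_0\Gamma)\ge\bP'(\cI_0\ne\emptyset)
\ge\frac{(\E'|\cI_0|)^2}{\E'|\cI|^2}\ge\frac{c_1^2}{80\log n}. \qedhere
\]
\end{proof}

The factor $M$ cancels here, and this is why $\xi$ is universal.

\subsection{Lower bound on the first moment}

\begin{proof}[Proof of Lemma \ref{lem:first}]
Fix a type $(i,j,h)$. The blocks $[V_{i+1},V_n]$ and $[V_{2n},V_j]$, the step on
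$\{V_i,V_{i+1}\}$, and the side trees $\cT(i)$ and $\cT(j)$ with their steps are
independent. The expected number of choices for each of $Y$ and $Z$ is
$\sigma^2$. Applying Lemma \ref{lem:size-bias} at $Y$ and at $Z$, we find that for
any function $F\ge0$ of the seven pieces,
\begin{equation}\label{e:pieces}
\E'\sum_{(U,W)\text{ of type }(i,j,h)}F=\sigma^4\,\widehat\E F .
\end{equation}
Under $\widehat\E$ the pieces are independent, each block is distributed as the
block $[V_0,V_t]$ of the same length, and each edge carries a step with law
$\bp^1(o,\cdot)$.

The condition $\Phi(U)=\Phi(W)$ says that a signed sum of steps equals $x$. The
steps are those on the three paths from $V_i$ to $V_n$, from $V_i$ to $U$, and
from $V_{2n}$ to $W$. Their number is
\[
\ell=(n-i)+(h-i)+(h-2n)=2(h-i)-n ,
\]
so $n\le\ell\le7n$ and $\ell\equiv n\pmod2$. By \eqref{e:lower}, the condition has
probability $\bp^\ell(o,x)\ge c_1q_n$ under $\widehat\E$. Summing
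\eqref{e:pieces} over the types gives
\begin{equation}\label{e:first}
\E'|\cI|\ge c_1M .
\end{equation}

Next, the second and third paths each have more than $n$ edges, and each of the
four blocks is edge-disjoint from at least one of these two paths. Hence under
$\widehat\E$, given any one block, the probability that $\Phi(U)=\Phi(W)$ is at
most $q_n$. Each block has length at most $4n$, so its mean resistance is at most
$4\Gamma$ by \eqref{e:subadd}. Using \eqref{e:pieces} again, and $\Gamma\ge1$,
\[
\E'\sum_{(U,W)\in\cI}D(U,W)\le\sigma^4n^3q_n\,(16\Gamma+3)\le19M\Gamma .
\]
Therefore $\E'|\cI\setminus\cI_0|\le19M/C_0=c_1M/2$. Subtracting this from
\eqref{e:first} proves the lemma.
\end{proof}

\subsection{Upper bound on the second moment}

\begin{proof}[Proof of Lemma \ref{lem:second}]
At the cost of a factor $2$, it suffices to count pairs of intersections $(U,W)$
and $(U',W')$ at heights $h$ and $h+t$, where $3n<h\le h+t\le4n$.

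Follow the ancestral line of $U'$ downwards, starting at $U'$ itself, until it
first meets the backbone or the ancestral line of $U$ (which includes $U$). Call
the meeting vertex $U^*$, and write $h-a$ for its height. Define $W^*$ and $b$ in
the same way from $W'$ and $W$. Then $0\le a,b\le4n$.

\emph{The steps.} Condition also on the tree without its steps. The paths from
$U^*$ to $U'$ and from $W^*$ to $W'$ lie in different side trees, and together
have $a+b+2t$ edges. None of these edges is on the ancestral line of $U$ or $W$.
Reveal all other steps first. They determine whether $\Phi(U)=\Phi(W)$, an event
of probability at most $q_n$. Given them, $\Phi(U')=\Phi(W')$ has probability at
most $q_{a+b+2t}$, where $q_0=1$. So both pairs are intersections with probability
at most $q_n\,q_{a+b+2t}$.

\emph{The trees.} Fix $h$, $t$ and $a$. We bound the expected number of
corresponding pairs $(U,U')\in\cU^2$. If $a=0$, then $U'$ is $U$ or a descendant of
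$U$, and the expected number is $n\sigma^2$. If $a\ge1$, there are three cases.
\begin{itemize}
\item[(i)] $U^*$ is off the backbone. Then $U$ and $U'$ are reached through
distinct children of $U^*$. On average there are at most $n\sigma^2$ choices of
$U^*$, each with $\sigma^2$ ordered pairs of children. The contribution is at most
$n\sigma^4$.
\item[(ii)] $U^*=V_{h-a}$ and $U\notin\cT(h-a)$. Since $U'\in\cT(h-a)$ and the side
trees are independent, the contribution is at most $n\sigma^2\cdot\sigma^2$.
\item[(iii)] $U^*=V_{h-a}$ and $U\in\cT(h-a)$. Then $U$ and $U'$ are reached
through distinct children of $V_{h-a}$ in its side tree. The contribution is at
most $\sum_kk(k-1)\tp(k)\le C_3$.
\end{itemize}
For $n\ge C_3/\sigma^4$, the expected number of pairs is thus at most
$n\sigma^4w_a$, where $w_0=\sigma^{-2}$ and $w_a=3$ for $a\ge1$. Likewise the
expected number of pairs $(W,W')$ is at most $n\sigma^4w_b$, and the two counts are
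independent.

\emph{The sum.} As there are $n$ values of $h$, we have shown that
\[
\E'|\cI|^2\le2\sigma^8n^3q_n\,S,\qquad\text{where }
S=\sum_{0\le a,b\le4n}\ \sum_{0\le t<n}w_aw_b\,q_{a+b+2t}.
\]
The equation $a+b+2t=k$ has at most $k^2$ solutions with $a,b\ge1$, and at most
$2k+1$ solutions with $ab=0$. Hence
\begin{equation}\label{e:S}
S\le9\sum_{k=1}^{10n}k^2q_k+C\sum_{k=0}^{10n}(2k+1)q_k .
\end{equation}
For $d=6$, \eqref{e:q} shows that the right-hand side is $(9+o(1))\kappa\log n$,
and that $n^3q_n\to\kappa$. So $S\le10\,n^3q_n\log n$ for $n$ large, as required.
\end{proof}

This completes the proof of Theorem \ref{thm:expected}.

\begin{remark}\label{rem:low}
The assumption $d=6$ was used only to evaluate \eqref{e:S}. For $d\le5$, the first
sum there is asymptotic to $10^{3-d/2}(3-d/2)^{-1}n^3q_n$, and the second is of
smaller order. Theorems \ref{thm:bypass} and \ref{thm:recursion} then hold with $1$
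in place of $\log n$, and with other universal constants. Thus
$\Gamma(5^k)=O((5-\eps)^k)$, which gives the bound $R(n)=O(n^{1-\alpha})$ of
\cite{JN14}.
\end{remark}

\section{Analysis of the Pinned Backbone}

We finish by deducing \cite[Theorem 1.2]{JM20}, which in that paper is the
statement proved by induction. For $m\ge2n$, let $\cT_{n,m}$ consist of
$V_0,\dots,V_n$ and their side trees, conditioned not to reach height $m$. For $x$
with $\bp^n(o,x)>0$, let $\gamma(n,x)$ be the supremum over $m\ge2n$ of the
expected resistance between $(o,0)$ and $\Phi(V_n)$ in the trace of $\cT_{n,m}$,
given that $\Phi(V_n)=(x,n)$.

\begin{theorem}\label{thm:pinned}
Let $d=6$, and let $\xi\in(0,1/2)$ be as in \eqref{e:Gamma-bound}. There is
$A=A(\sigma^2,C_3,\bp^1)$ such that for all $n\ge2$,
\[
\gamma(n,x)\le
\begin{cases}
An(\log n)^{-\xi}&\text{if }\|x\|\le\sqrt n,\\
An\big(\log(n^2/\|x\|^2)\big)^{-\xi}&\text{if }\sqrt n<\|x\|\le n/2,\\
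An&\text{if }\|x\|>n/2 .
\end{cases}
\]
\end{theorem}

\begin{proof}
Put $y=\max\{\|x\|,\sqrt n\}$ and $T=n/y\le\sqrt n$. Since $\gamma(n,x)\le n$, it
is enough to show that $\gamma(n,x)\le Cn(\log T)^{-\xi}$ when $T$ is large. By
monotonicity, it suffices to prove this bound for $\E[r_n\mid H]$, uniformly in
$m\ge2n$, where $H$ is the event that $\Phi(V_n)=(x,n)$ and none of
$\cT(0),\dots,\cT(n-1)$ reaches height $m$.

For $1\le k\le n$, cut the backbone up to $V_n$ into at most $2n/k$ segments of
length at most $k$. The resistances of the corresponding blocks are independent,
lie in $[0,k]$, and have means at most $\Gamma(k)$. As $e^u\le1+2u$ on $[0,1]$, we
get $\E e^{r_n/k}\le\exp(4n\Gamma(k)/k^2)$. Jensen's inequality then gives
\begin{equation}\label{e:Jensen}
\E[r_n\mid H]\le k\log\frac{\E e^{r_n/k}}{\bP(H)}
\le\frac{4n\Gamma(k)}{k}+k\log\frac1{\bP(H)} .
\end{equation}

A crude bound on $\bP(H)$ is enough. The probability $\theta_s$ that a
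Galton--Watson tree reaches generation $s$ satisfies
\[
\theta_{s+1}=\sum_jp(j)\big(1-(1-\theta_s)^j\big)\le\theta_s-\beta\theta_s^2,
\]
where $\beta=\sum_{j\ge2}p(j)\ge\sigma^6/C_3^2$ by H\"older's inequality. Hence
$\theta_n\le1/(\beta n)$, and the condition on the side trees holds with
probability at least $(1-\sigma^2\theta_n)^n\ge c$. It is independent of
$\Phi(V_n)$.

Now fix a path of positive probability from $o$ to each of its $2d$ nearest
neighbours and, if the period is $1$, a closed such path of odd length.
Concatenating these paths, we find $j\le Cy$ with $j\equiv n\pmod2$ and
$\bp^j(o,x)\ge e^{-Cy}$. (For period $2$ the parity is automatic, as
$\bp^n(o,x)>0$.) For $T$ large we have $j\le n/2$, so \eqref{e:LCLT} gives
\[
\bp^n(o,x)\ge\bp^j(o,x)\,\bp^{n-j}(o,o)\ge cn^{-3}e^{-Cy}.
\]
Thus $\log(1/\bP(H))\le Cy=Cn/T$. Taking $k=\lceil\sqrt T\rceil$ in
\eqref{e:Jensen} and using \eqref{e:Gamma-bound}, we conclude that
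\[
\E[r_n\mid H]\le Cn(\log T)^{-\xi}+CnT^{-1/2}\le Cn(\log T)^{-\xi}. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJKS08}
M.T.~Barlow, A.A.~J\'arai, T.~Kumagai and G.~Slade.
Random walk on the incipient infinite cluster for oriented percolation in high
dimensions. \emph{Commun.\ Math.\ Phys.} \textbf{278} (2008), 385--431.

\bibitem{BH26}
J.~B\"aumler and T.~Hutchcroft.
On self-similar random quotients of the line. arXiv:2610.39953 (2026).

\bibitem{JM20}
A.A.~J\'arai and D.~Mata L\'opez.
Logarithmic correction to resistance. arXiv:2006.03988 (2020).

\bibitem{JN14}
A.A.~J\'arai and A.~Nachmias.
Electrical resistance of the low dimensional critical branching random walk.
\emph{Commun.\ Math.\ Phys.} \textbf{331} (2014), 67--109.

\bibitem{K86}
H.~Kesten.
Subdiffusive behavior of random walk on a random cluster.
\emph{Ann.\ Inst.\ H.~Poincar\'e Probab.\ Statist.} \textbf{22} (1986), 425--487.

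\bibitem{KM08}
T.~Kumagai and J.~Misumi.
Heat kernel estimates for strongly recurrent random walk on random media.
\emph{J.~Theoret.\ Probab.} \textbf{21} (2008), 910--935.

\bibitem{LPP95}
R.~Lyons, R.~Pemantle and Y.~Peres.
Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes.
\emph{Ann.\ Probab.} \textbf{23} (1995), 1125--1138.

\bibitem{LP16}
R.~Lyons and Y.~Peres.
\emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{Sh12}
D.~Shiraishi.
Exact value of the resistance exponent for four dimensional random walk trace.
\emph{Probab.\ Theory Related Fields} \textbf{153} (2012), 191--232.
Correction, with D.A.~Croydon: \textbf{185} (2023), 699--704.

\bibitem{SW26}
D.~Shiraishi and S.~Watanabe.
Graph distance and effective resistance of the four-dimensional random walk trace.
arXiv:2602.17076 (2026).

\bibitem{Sp76}
F.~Spitzer.
\emph{Principles of Random Walk}, 2nd edition. Springer, 1976.

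\end{thebibliography}

\end{document}
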